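\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ca}{\operatorname{Cap}}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title[Sharp criteria for $L^p$-parabolicity]{Sharp criteria for $L^p$-parabolicity of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which upper bounds on the volume growth force a complete Riemannian manifold to be $L^p$-parabolic, for every $1<p<\infty$. This proves a conjecture of Grigor'yan, Pessoa and Setti. We obtain the same for the capacities of the Riesz potentials $(-\Delta)^{-\alpha}$ of all orders $\alpha>0$, by way of a necessary and sufficient heat kernel criterion that holds on every manifold. For $\alpha=1$ we estimate the $L^p$-capacity by harmonic capacities with the best constant, and we find the exact volume test for the Liouville property of positive superharmonic functions in Orlicz classes. A nonexistence theorem for Lane--Emden inequalities of every order follows.
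\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Riemannian manifold $M$ is \emph{parabolic} if its Brownian motion is recurrent, or equivalently if all its positive superharmonic functions are constant. For complete manifolds this can be detected from the volume $V(r)$ of the balls $B_r$ about a point $o$. By a theorem of Grigor'yan, Karp and Varopoulos, it suffices that $\int^\infty r\,dr/V(r)=\infty$. Grigor'yan also showed that the much weaker condition $\int^\infty r\,dr/\log V(r)=\infty$ gives stochastic completeness, and hence the constancy of all \emph{integrable} positive superharmonic functions. See \cite{G99} for both results.

Grigor'yan, Pessoa and Setti \cite{GPS} placed these two Liouville properties at the ends of a scale. Let $1<p<\infty$ and $q=p/(p-1)$. They call $M$ \emph{$L^p$-parabolic} if the $L^p$-capacity $C_p$ of the Green kernel vanishes on compact sets. They prove that this is equivalent to the \emph{$L^q$-Liouville property}: every positive superharmonic function in $L^q(M)$ is constant. For $p=2$ it is the biparabolicity of Faraji and Grigor'yan \cite{FG}. Extending \cite{FG}, they show that a complete manifold is $L^p$-parabolic if $1<p\le2$ and $V(r)\le Cr^{2p}/\log r$ for large $r$. They conjecture \cite[Conj.~5.6]{GPS} that, for all $1<p<\infty$, it is enough to have
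\begin{equation}\label{conj}
\int^\infty r\left(\int_r^\infty\frac{t\,dt}{V(t)}\right)^{\frac1{p-1}}dr=\infty,
\end{equation}
and they verify this for model manifolds and for non-negative Ricci curvature. Condition \eqref{conj} allows $V(r)\le Cr^{2p}(\log r)^{p-1}$.

Three recent papers come close to this question. Gu, Hao, Huang and Sun \cite{GHHS} work on weighted graphs. Using flow decompositions, they bound the $\ell^q$ norm of the Green function from below by capacities of balls, which gives the discrete counterpart of the conjecture. Qin and Sun \cite{QS} prove that $-\Delta u\ge u^q$ has no positive solution on a complete manifold with $\int^\infty r^{2q-1}V(r)^{1-q}dr=\infty$; this nonexistence is a consequence of $L^p$-parabolicity. Cheng \cite{Cheng} treats $(-\Delta)^\alpha u\ge u^q$ for $0<\alpha<1$. His proof contains a sharp volume lower bound for the $L^q$ norm of fractional Green potentials, obtained from the extension problem. The flow, test function and extension methods of these papers concern orders $\alpha\le1$.

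We prove the conjecture as one case of a theorem for all orders. For $\alpha>0$, call $M$ \emph{$(\alpha,p)$-parabolic} if the $L^p$-capacity of the kernel of $(-\Delta)^{-\alpha}$ vanishes on compact sets, so that $\alpha=1$ gives $L^p$-parabolicity. Our main result, Theorem \ref{main}, is the following. Given any positive non-decreasing function $v$, all complete manifolds with $V(r)\le v(r)$ for large $r$ are $(\alpha,p)$-parabolic \emph{if and only if}
\begin{equation}\label{test}
\int^\infty\left(\frac{r^{2\alpha p}}{v(r)}\right)^{\frac1{p-1}}\frac{dr}r=\infty .
\end{equation}
For $\alpha<1$ the sufficiency of \eqref{test} also follows from Cheng's estimate. When $\alpha p>1$ we show that $V(r)$ may be replaced by $r^2\Ca(B_r)$, where $\Ca$ is the harmonic capacity.

Behind this result lies a characterization that needs no geometric hypothesis, not even completeness. By Theorem \ref{equiv}, a manifold with heat kernel $p_t$ is $(\alpha,p)$-parabolic if and only if
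\begin{equation}\label{heat}
\int_1^\infty t^{\alpha q-1}\int_Mp_t(o,y)^q\,d\mu(y)\,dt=\infty .
\end{equation}
The proofs in \cite{FG,GPS} lose a logarithm because they use the pointwise lower bound of \cite{CG} for $p_t(o,o)$. We instead bound a weighted sum of $L^q$ norms of the heat flow over all earlier dyadic times, and nothing is lost on integrating over the scales. We also deduce from \eqref{heat} that $u\ge(-\Delta)^{-\alpha}(u^q)$ has no positive solution on an $(\alpha,p)$-parabolic manifold (Theorem \ref{LE}). This carries the Lane--Emden theorems of \cite{QS,Cheng} over to every order.

For $\alpha=1$ a separate elliptic argument gives more. If $K_r$ is the closed $r$-neighborhood of a compact set $K$ in a complete manifold, then
\begin{equation}\label{best}
C_p(K)^{1-q}\ \ge\ \frac{q-1}2\int_0^\infty\frac{r\,dr}{\Ca(K_r)^{q-1}},
\end{equation}
and the constant is the best possible (Theorem \ref{order1} and Example \ref{ex}). The graph estimate of \cite{GHHS} has this form, with a constant $c_q$ in place of $(q-1)/2$. The same argument gives the exact volume test for the Liouville property in Orlicz classes (Theorem \ref{orlicz}). That test contains both \eqref{conj} and Grigor'yan's logarithmic condition for $L^1$.

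The paper is organized as follows. Section \ref{s2} introduces the capacities. Section \ref{s3} proves the heat kernel criterion and the Lane--Emden theorem. Section \ref{s4} treats the order $\alpha=1$. The volume conditions and their optimality are the subject of Section \ref{s5}. Appendix \ref{app} contains the auxiliary lemmas used there.

\section{$(\alpha,p)$-capacity}\label{s2}

Throughout, $M$ is a connected non-compact Riemannian manifold without boundary, of dimension $n\ge2$, with Riemannian measure $\mu$. We fix $\alpha>0$ and conjugate exponents $1<p,q<\infty$, and write $\|\cdot\|_s$ for the norm of $L^s(M)$. Let $P_t$ be the minimal heat semigroup, and for a function or measure $f\ge0$ put
\[
G_\alpha f=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}P_tf\,dt\in[0,\infty].
\]
Thus $G=G_1$ is the Green operator. We denote by $\D$ the set of non-zero functions $0\le f\in C_c^\infty(M)$. Balls are closed, and $K_r=\{x: d(x,K)\le r\}$. For a compact subset $K$ of an open set $U$, $\Ca(K,U)$ is the infimum of $\int|\nabla\eta|^2d\mu$ over $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$ and $\eta=1$ near $K$. We write $\Ca(K)=\Ca(K,M)$, and use the convention $1/0=\infty$.

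\begin{definition}
For a non-empty compact set $K\subset M$ let
\[
C_{\alpha,p}(K)=\inf\{\|h\|_p^p: h\ge0,\ G_\alpha h\ge1\text{ on }K\}.
\]
We say that $M$ is \emph{$(\alpha,p)$-parabolic} if $C_{\alpha,p}(K)=0$ for all such $K$.
\end{definition}

The capacity $C_p$ of \cite{GPS} is $C_{1,p}$. The kernel of $G_\alpha$ is symmetric and lower semicontinuous. Hence the duality theorem \cite[Thm.~2.5.1]{AH} applies, as it does in \cite[Sect.~2]{GPS}:
\begin{equation}\label{dual}
C_{\alpha,p}(K)^{1-q}=\inf\{\|G_\alpha\nu\|_q^q:\nu\text{ a probability measure on }K\}.
\end{equation}
The next lemma allows us to work with smooth densities.

\begin{lemma}\label{smooth}
{\rm i)} $M$ is $(\alpha,p)$-parabolic if and only if $G_\alpha f\notin L^q(M)$ for all $f\in\D$.

{\rm ii)} Let $M$ be complete, let $b\in\mathbb R$, and let $\psi$ be a non-increasing $[0,\infty]$-valued function of compact sets. Suppose that
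\[
\|G_\alpha f\|_q^q\ge\|f\|_1^q\int_0^\infty r^b\psi(K_r)\,dr
\]
whenever $f\in\D$ is supported in a compact set $K$. Then, for every compact $K$, we have $C_{\alpha,p}(K)^{1-q}\ge\int_0^\infty r^b\psi(K_r)\,dr$.
\end{lemma}

\begin{proof}
Let $\nu$ be a probability measure on $K$. Take $\chi\in C_c^\infty(M)$ with $0\le\chi\le1$, $\chi=1$ on $K$ and $\supp\chi\subset K_\varepsilon$, and set $f=\chi P_\delta\nu\in\D$. Since $G_\alpha f\le P_\delta G_\alpha\nu$, we have $\|G_\alpha f\|_q\le\|G_\alpha\nu\|_q$. Together with \eqref{dual}, this proves i).

As $\delta\to0$ we have $\|f\|_1=\int P_\delta\chi\,d\nu\to1$. So the hypothesis of ii), applied to $K_\varepsilon$, gives $\|G_\alpha\nu\|_q^q\ge\int_\varepsilon^\infty(r-\varepsilon)^b\psi(K_r)\,dr$. Let $\varepsilon\to0$, and use Fatou's lemma and \eqref{dual}.
\end{proof}

\section{$(\alpha,p)$-parabolicity and the heat kernel}\label{s3}

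We use two results that hold for every symmetric sub-Markovian semigroup, namely analyticity and the Littlewood--Paley--Stein inequality (see \cite[Ch.~III, IV]{Stein} and, for the sub-Markovian case, \cite{Cowling,Meda}). For $1<s<\infty$, with $C_s$ depending only on $s$,
\begin{equation}\label{stein}
\|t\Delta P_th\|_s\le C_s\|h\|_s,\qquad
\bigg\|\Big(\int_0^\infty|t\Delta P_th|^2\frac{dt}t\Big)^{1/2}\bigg\|_s\le C_s\|h\|_s .
\end{equation}
For $0\le f\in L^q(M)$ set
\[
\B(f)=\Big(\int_0^\infty\big(t^\alpha\|P_tf\|_q\big)^q\,\frac{dt}t\Big)^{1/q}.
\]
Since $\|P_tf\|_q$ is non-increasing in $t$,
\begin{equation}\label{sup}
t^\alpha\|P_tf\|_q\le(\alpha q)^{1/q}\B(f)\qquad\text{for all }t>0.
\end{equation}
In $\mathbb R^n$ the following theorem is a form of Wolff's inequality \cite{HW,AH}.

\begin{theorem}\label{wolff}
There is $C=C(\alpha,q)$ such that, on every manifold and for all $0\le f\in L^q(M)$,
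\[
C^{-1}\B(f)\le\|G_\alpha f\|_q\le C\B(f).
\]
\end{theorem}

\begin{proof}
We begin with the lower bound. The function $I_t=\int_t^{2t}s^{\alpha-1}P_sf\,ds$ is at most $\Gamma(\alpha)G_\alpha f$, and so is $\int_0^\infty I_t\,dt/t$. Hence
\[
\int_0^\infty I_t^q\,\frac{dt}t\le(\Gamma(\alpha)G_\alpha f)^q .
\]
For $0<\delta\le1$, the average of $P_sf$ over $t\le s\le(1+\delta)t$ is at most $2\delta^{-1}t^{-\alpha}I_t$. By \eqref{stein}, its distance in $L^q$ from $P_tf$ is at most $2C_q\delta\|P_{t/2}f\|_q$. Let $\B_T<\infty$ be defined like $\B(f)$, but with the integral over $(0,T)$. Then
\[
\B_T\le2\delta^{-1}\Gamma(\alpha)\|G_\alpha f\|_q+2^{\alpha+1}C_q\delta\,\B_T .
\]
Choose $\delta$ so small that the last term can be absorbed, and let $T\to\infty$.

For the upper bound put $W_t=\int_0^ts^{\alpha-1}P_sf\,ds\in L^q(M)$. Suppose first that $q\le2$. By symmetry, Jensen's inequality for the concave power $q-1$, and H\"older's inequality,
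\[
\int P_tf\;W_t^{q-1}d\mu\le\int P_{t/2}f\,(P_{t/2}W_t)^{q-1}d\mu\le(t^\alpha/\alpha)^{q-1}\|P_{t/2}f\|_q^q .
\]
Since $(\Gamma(\alpha)G_\alpha f)^q=q\int_0^\infty t^{\alpha-1}P_tf\;W_t^{q-1}dt$, the claim follows.

Now let $q>2$, and put $H_t=t^\alpha P_tf$. Integration by parts gives
\[
\alpha W_T=H_T-\int_0^Tt^\alpha\Delta P_tf\,dt .
\]
Pair this with $h\in L^p(M)$, write $\langle\Delta P_tf,h\rangle=\langle P_{t/2}f,\Delta P_{t/2}h\rangle$, and use the Cauchy--Schwarz inequality in $t$. By \eqref{stein} and \eqref{sup},
\[
\|W_T\|_q\le C\B(f)+C\bigg\|\Big(\int_0^TH_t^2\,\frac{dt}t\Big)^{1/2}\bigg\|_q .
\]
Let $\theta=p/2\in(0,1)$, so that $\frac12=1-\theta+\frac\theta q$. H\"older's inequality, first in $t$ and then on $M$, bounds the last norm by $\|W_T\|_q^{1-\theta}\B(f)^\theta$. Hence $\|W_T\|_q\le C\B(f)$, and we let $T\to\infty$.
\end{proof}

\begin{theorem}\label{equiv}
On every manifold the following assertions are equivalent.
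\begin{itemize}
\item[i)] $M$ is $(\alpha,p)$-parabolic.
\item[ii)] $\B(f)=\infty$ for some/every bounded, compactly supported $f\ge0$ with $\|f\|_1>0$.
\item[iii)] Condition \eqref{heat} holds for some/every $o\in M$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix any such $f$ and any $o$. From $f\le Cp_1(o,\cdot)$ we get $P_tf\le Cp_{t+1}(o,\cdot)$. The local parabolic Harnack inequality (see \cite{SC}), applied to $(t,x)\mapsto p_t(x,y)$, gives $p_t(o,y)\le Cp_{t+1}(x,y)$ for $t\ge1$, $x\in\supp f$ and $y\in M$. Thus $p_t(o,\cdot)\le CP_{t+1}f$ for $t\ge1$. Therefore $\B(f)=\infty$ if and only if \eqref{heat} holds. Theorem \ref{wolff} and Lemma \ref{smooth} complete the proof.
\end{proof}

For $\alpha\le1$, the next result can be proved from the inequality $(-\Delta)^\alpha\phi^p\le p\phi^{p-1}(-\Delta)^\alpha\phi$, as in \cite{Cheng}. That inequality is not available for $\alpha>1$, and we use Theorem \ref{equiv} instead.

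\begin{theorem}\label{LE}
Let $M$ be $(\alpha,p)$-parabolic. If $u\ge0$ is measurable, finite a.e., and $u\ge G_\alpha(u^q)$ a.e., then $u=0$ a.e.
\end{theorem}

\begin{proof}
Suppose not. Put $\omega=u^q$, and choose a bounded, compactly supported $f$ with $0\le f\le\omega$ and $\|f\|_1>0$. We show that $\B(f)<\infty$, which contradicts Theorem \ref{equiv}.

By Fubini's theorem, $P_t\omega$ is finite a.e.\ for almost every $t$. So there is $t_0>0$ such that this holds for all the times $t_j=2^jt_0$, $j\ge0$. Let $\delta>0$ be small, and let $A_j$ be the average of $P_s$ over $\delta t_j\le s\le2\delta t_j$. Then $\sum_jt_j^\alpha A_j\omega\le C_\delta G_\alpha\omega\le C_\delta u$, and consequently
\[
\omega_j:=f+\sum_{i=1}^j(t_i^\alpha A_i\omega)^q\le C_\delta\,\omega .
\]
Set $f_j=P_{t_j}f$, $w_j=P_{t_j}\omega_j$ and $E_j=\int f_j^qw_j^{1-q}d\mu$. Note that $0<f_j\le w_j<\infty$ a.e., so that $E_j\le\|f\|_1$.

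For $j\ge1$ let $\tilde w_j=P_{t_{j-1}}w_{j-1}=P_{t_j}\omega_{j-1}$. H\"older's inequality gives
\[
f_j^q\le\tilde w_j^{q-1}P_{t_{j-1}}\big(f_{j-1}^qw_{j-1}^{1-q}\big),
\]
whence $\int f_j^q\tilde w_j^{1-q}d\mu\le E_{j-1}$. By convexity and Jensen's inequality,
\[
\tilde w_j^{1-q}-w_j^{1-q}\ge(q-1)w_j^{-q}P_{t_j}\big((t_j^\alpha A_j\omega)^q\big)\ge c_\delta\,w_j^{-q}(t_j^\alpha A_jw_j)^q .
\]
So the numbers $x_j=\|f_j\,(A_jw_j)/w_j\|_q$ satisfy $c_\delta(t_j^\alpha x_j)^q\le E_{j-1}-E_j$, and
\begin{equation}\label{xj}
\sum_{j\ge1}(t_j^\alpha x_j)^q<\infty .
\end{equation}

It remains to compare $x_j$ with $\|f_j\|_q$. Let $\varphi=f_j^{q/2}$. The kernel of $A_j$ is symmetric, and
\[
\varphi(x)^2\frac{w_j(y)}{w_j(x)}+\varphi(y)^2\frac{w_j(x)}{w_j(y)}\ge2\varphi(x)\varphi(y).
\]
Hence
\[
\langle A_j\varphi,\varphi\rangle\le\int f_j^q\,\frac{A_jw_j}{w_j}\,d\mu\le x_j\|f_j\|_q^{q-1}.
\]
Next we use the Stroock--Varopoulos inequality
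\[
\langle\varphi-A_j\varphi,\varphi\rangle\le\tfrac{pq}4\langle f_j-A_jf_j,f_j^{q-1}\rangle ,
\]
which follows by symmetrization from $(a^{q/2}-b^{q/2})^2\le\frac{pq}4(a-b)(a^{q-1}-b^{q-1})$ and $A_j1\le1$. By \eqref{stein}, $\|f_j-A_jf_j\|_q\le4C_q\delta\|f_{j-1}\|_q$. Adding the two estimates and dividing by $\|f_j\|_q^{q-1}$, we get
\[
\|f_j\|_q\le x_j+pq\,C_q\delta\,\|f_{j-1}\|_q .
\]
If $pq\,C_q\delta\le2^{-\alpha-1}$, this and \eqref{xj} give $\sum_j(t_j^\alpha\|f_j\|_q)^q<\infty$. Since $\|P_tf\|_q$ is non-increasing, $\B(f)<\infty$.
\end{proof}

\begin{remark}
Let $k\ge1$ be an integer. Suppose that $u\in C^{2k}(M)$ satisfies $(-\Delta)^iu\ge0$ for $0\le i<k$ and $(-\Delta)^ku\ge u^q$. The minimality of $G$, used $k$ times, gives $u\ge G_k(u^q)$. By Theorems \ref{LE} and \ref{main}, $u=0$ if $M$ is complete and $\int^\infty r^{2kq-1}V(r)^{1-q}dr=\infty$.
\end{remark}

\section{A capacitary approach to Liouville properties}\label{s4}

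Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous, non-decreasing and positive on $(0,\infty)$, and assume that
\begin{equation}\label{Phi}
\Theta(t):=\int_t^\infty\frac{ds}{\Phi(s)}<\infty\quad\text{for }t>0,\qquad\Theta(0+)=\infty .
\end{equation}
We say that $M$ is \emph{$\Phi$-Liouville} if every non-negative superharmonic function $u$ with $\int\Phi(u)\,d\mu<\infty$ is constant.

Suppose that such a $u$ is not constant, and let $f\in\D$. Then $M$ is non-parabolic, and $u\ge\varepsilon Gf$ for some $\varepsilon>0$ by the maximum principle. Hence $M$ is $\Phi$-Liouville if and only if it is parabolic or $\int\Phi(Gf)\,d\mu=\infty$ for all $f\in\D$. Since $Gf$ is bounded, only the values of $\Phi$ near $0$ matter, and the convergence required in \eqref{Phi} is merely a normalization.

The function $F=1/\Theta$ is an increasing $C^1$ diffeomorphism of $(0,\infty)$, and
\begin{equation}\label{F}
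F^2=\Phi F' .
\end{equation}
For $\Phi(t)=t^q$ we have $F(t)=(q-1)t^{q-1}$.

\begin{theorem}\label{order1}
Let $M$ be complete and let $K$ be compact. Then \eqref{best} holds. If $M$ is non-parabolic and $f\in\D$ is supported in $K$, then also
\begin{equation}\label{PhiCap}
\int_M\Phi(Gf)\,d\mu\ge\frac{\|f\|_1}4\int_0^\infty F\Big(\frac{\|f\|_1}{4\Ca(K_r)}\Big)\,r\,dr .
\end{equation}
\end{theorem}

\begin{proof}
If $M$ is parabolic then $C_p(K)=0$, so we assume that it is not. Replacing $\Phi(t)$ by $\Phi(\|f\|_1t)$, we may suppose that $\|f\|_1=1$. Let $U\supset K_R$ be a precompact connected open set with smooth boundary. Let $u\le Gf$ solve $-\Delta u=f$ in $U$, with $u=0$ on $\partial U$. Put
\[
\rho=d(\cdot,K),\qquad\mathcal E(r)=\int_{U\setminus K_r}F'(u)|\nabla u|^2d\mu .
\]

We start with a Caccioppoli inequality of the kind used in $L^q$-Liouville theorems (cf.\ \cite{Sturm}). Test the equation with $\rho^2(F(u)-F(\delta))_+$. Since $\rho f=0$, \eqref{F} gives
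\[
J_\delta:=\int_{\{u>\delta\}}\rho^2F'(u)|\nabla u|^2d\mu\le2\int_{\{u>\delta\}}\rho F(u)|\nabla u|\,d\mu\le2\Big(J_\delta\int_U\Phi(u)\,d\mu\Big)^{1/2}.
\]
Letting $\delta\to0$ and using Fubini's theorem, we obtain
\begin{equation}\label{cacc}
\int_M\Phi(Gf)\,d\mu\ge\frac14\int_U\rho^2F'(u)|\nabla u|^2d\mu\ge\frac12\int_0^R\mathcal E(r)\,r\,dr .
\end{equation}

Fix $0<r<R$, and let $\kappa=\Ca(K_r,U)$. For regular values $t>0$ of $u$, which are almost all values, put
\[
\phi(t)=\int_{\{u=t\}\setminus K_r}|\nabla u|\,d\sigma .
\]
By the coarea formula, $\mathcal E(r)=\int_0^\infty F'\phi\,dt$. The total flux through $\{u=t\}$ equals $\int_{\{u>t\}}f\,d\mu\le1$. Therefore $0\le\phi\le1$, $\int_{\{u<t\}}|\nabla u|^2d\mu\le t$, and
\begin{equation}\label{flux}
1-\phi(t)=\int_{\{u<t\}}f\,d\mu+\int_{\{u=t\}\cap K_r}|\nabla u|\,d\sigma .
\end{equation}
Let $\eta$ be admissible for $\Ca(K_r,U)$. Green's formula on $\{u<t\}$ gives
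\[
1-\phi(t)\le\int_{\{u<t\}}\langle\nabla u,\nabla\eta\rangle\,d\mu\le\sqrt t\,\|\nabla\eta\|_2 .
\]
Thus $\phi(t)\ge1/2$ for $t\le1/(4\kappa)$, and $\mathcal E(r)\ge\frac12F(1/(4\kappa))$. Insert this into \eqref{cacc}, let $U\uparrow M$ and then $R\to\infty$. This proves \eqref{PhiCap}.

To obtain \eqref{best}, take $\Phi(t)=t^q$ and test the equation with $\eta^2/u$:
\[
\begin{split}
\int\frac fu\,d\mu+\int\eta^2|\nabla\log u|^2d\mu&=2\int\eta\langle\nabla\eta,\nabla\log u\rangle\,d\mu\\
&\le\|\nabla\eta\|_2^2+\int_{U\setminus K_r}\eta^2|\nabla\log u|^2d\mu .
\end{split}
\]
Together with \eqref{flux} and the coarea formula, this yields
\[
\int_0^\infty\frac{1-\phi(t)}{t^2}\,dt=\int\frac fu\,d\mu+\int_{K_r}|\nabla\log u|^2d\mu\le\kappa .
\]
Put $\tau=1/\kappa$. The functions $t^{q-2}-\tau^qt^{-2}$ and $\phi-\one_{(0,\tau)}$ have a non-negative product, so
\[
\int_0^\infty t^{q-2}(\phi-\one_{(0,\tau)})\,dt\ge\tau^q\Big(\kappa-\int_0^\infty\frac{1-\phi(t)}{t^2}\,dt\Big)\ge0 .
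\]
This says that $\mathcal E(r)\ge F(\tau)=(q-1)\kappa^{1-q}$. From \eqref{cacc} we now get
\[
\|Gf\|_q^q\ge\frac{q-1}2\int_0^\infty r\Ca(K_r)^{1-q}\,dr ,
\]
and Lemma \ref{smooth} gives \eqref{best}.
\end{proof}

\section{Volume conditions for $(\alpha,p)$-parabolicity}\label{s5}

In this section $M$ is complete. Radial test functions give the classical estimate $\Ca(B_r)^{-1}\ge\frac12\int_r^\infty(t-r)\,dt/V(t)$; see \cite[Sect.~7]{G99}. In particular,
\begin{equation}\label{capvol}
\frac1{\Ca(B_r)}\ge\frac14\int_{2r}^\infty\frac{t\,dt}{V(t)} .
\end{equation}

\begin{theorem}\label{conjthm}
For every $1<p<\infty$, a complete manifold satisfying \eqref{conj} is $L^p$-parabolic.
\end{theorem}

\begin{proof}
A compact set $K$ lies in some $B_R$, and then $K_r\subset B_{2r}$ for $r\ge R$. By \eqref{capvol} and \eqref{conj}, the integral in \eqref{best} diverges.
\end{proof}

We now pass to arbitrary orders.

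\begin{theorem}\label{capest}
There is $c=c(\alpha,p)>0$ such that, for every compact set $K$ in a complete manifold,
\begin{equation}\label{volest}
C_{\alpha,p}(K)^{1-q}\ge c\int_0^\infty\Big(\frac{r^{2\alpha p}}{\mu(K_r)}\Big)^{q-1}\frac{dr}r ,
\end{equation}
and, if $\alpha p>1$,
\begin{equation}\label{capest2}
C_{\alpha,p}(K)^{1-q}\ge c\int_0^\infty\Big(\frac{r^{2\alpha p-2}}{\Ca(K_r)}\Big)^{q-1}\frac{dr}r .
\end{equation}
\end{theorem}

\begin{proof}
Let $f\in\D$ be supported in $K$. By Lemma \ref{smooth} and Theorem \ref{wolff}, it suffices to bound $\|f\|_1^q$ times each integral by $C\B(f)^q$. We may assume that $\B(f)<\infty$.

Fix $r>0$, and put $N=\alpha+1$, $t_j=2^jr^2$ and $a_j=\|P_{t_j}f\|_q$ for $j\in\mathbb Z$. Let $U\supset K_r$ be precompact and open, and let $\varepsilon>0$. By Lemma \ref{cutoff} there is $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$, $\eta=1$ on $K_r$, and
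\[
\kappa:=\|\Delta\eta\|_1\le C\big(\Ca(K_r,U)+\varepsilon\big).
\]
The function $h_t=\eta-P_t\eta=-\int_0^tP_s\Delta\eta\,ds$ satisfies $|h_t|\le1$ and $\|h_t\|_1\le\kappa t$. Hence
\begin{equation}\label{ht}
\|h_t\|_p\le(\kappa t)^{1/p}.
\end{equation}
Since $t_{j+1}=2t_j$, and $\langle P_tf,\eta\rangle\to\|f\|_1$ as $t\to0$, we have the telescoping identity
\begin{equation}\label{tele}
\|f\|_1=\langle P_{t_J}f,\eta\rangle+\sum_{j<J}\langle P_{t_j}f,h_{t_j}\rangle .
\end{equation}

For $j\ge0$, \eqref{ht} bounds the $j$-th term by $(\kappa r^2)^{1/p}2^{j/p}a_j$. For $j<0$ we split $M$ into $K_{r/2}$ and its complement. On $\{d(\cdot,K)<r\}$ the function $h_t=1-P_t\eta$ is a non-negative solution of the heat equation with zero initial value. So Lemma \ref{gaffney} and \eqref{ht} give
\[
\|h_{t_j}\|_{L^p(K_{r/2})}\le C2^{jN}(\kappa t_j)^{1/p}.
\]
On the complement, Lemma \ref{tail} gives
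\[
\|P_{t_j}f\|_{L^q(M\setminus K_{r/2})}\le C\sum_{i<j}2^{iN}a_i .
\]
Consequently
\[
|\langle P_{t_j}f,h_{t_j}\rangle|\le C(\kappa r^2)^{1/p}\,2^{j/p}\sum_{i\le0}2^{iN}a_i\qquad(j<0).
\]
Write $b(t)=t^\alpha\|P_tf\|_q$, which is bounded by \eqref{sup}. Summing in \eqref{tele}, we find for every $J\ge0$ that
\begin{multline}\label{key}
r^{2\alpha}\|f\|_1\le\mu(U)^{1/p}\,2^{-J\alpha}b(2^Jr^2)\\
+C(\kappa r^2)^{1/p}\Big(\sum_{j\le0}2^jb(2^jr^2)+\sum_{0<j<J}2^{-j(\alpha-1/p)}b(2^jr^2)\Big).
\end{multline}

For \eqref{volest}, take $J=0$ and $U=\{d(\cdot,K)<3r\}$. A linear cut-off shows that $\Ca(K_r,U)\le r^{-2}\mu(K_{3r})$. Letting $\varepsilon\to0$, we get
\[
\|f\|_1\,r^{2\alpha}\mu(K_{3r})^{-1/p}\le C\sum_{j\le0}2^jb(2^jr^2).
\]
For \eqref{capest2}, let $J\to\infty$ in \eqref{key}, then $\varepsilon\to0$ and $U\uparrow M$. This gives
\[
\|f\|_1\,r^{2\alpha}\big(r^2\Ca(K_r)\big)^{-1/p}\le C\sum_{j\le0}2^jb(2^jr^2)+C\sum_{j>0}2^{-j(\alpha-1/p)}b(2^jr^2).
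\]
Each function $r\mapsto b(2^jr^2)$ has norm $2^{-1/q}\B(f)$ in $L^q((0,\infty),dr/r)$, and the coefficients are summable. Minkowski's inequality and the identity $q/p=q-1$ finish the proof.
\end{proof}

The optimality statements use model manifolds. Let $S$ be a smooth positive function on $(0,\infty)$ that equals the area of the Euclidean sphere of radius $r$ for small $r$. It is the area function of a complete rotationally symmetric metric on $\mathbb R^n$, whose manifold we denote by $M_S$. On $M_S$ we have $V(r)=\int_0^rS$. If $g(r)=\int_r^\infty dt/S(t)$ is finite, then it is the Green function with pole $o$, and $\Ca(B_r)=1/g(r)$.

\begin{theorem}\label{main}
Let $\alpha>0$, $1<p<\infty$, $n\ge2$, and let $v:[1,\infty)\to(0,\infty)$ be non-decreasing. The following assertions are equivalent.
\begin{itemize}
\item[i)] Every complete $n$-manifold with $V(r)\le v(r)$ for all large $r$ is $(\alpha,p)$-parabolic.
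\item[ii)] Condition \eqref{test} holds.
\end{itemize}
\end{theorem}

\begin{proof}
ii) $\Rightarrow$ i): Apply \eqref{volest}, noting that $K_r\subset B_{2r}$ for large $r$.

i) $\Rightarrow$ ii): Put $D=2\alpha p$ and $\psi(r)=(r^D/v(r))^{q-1}$, and suppose that $\int_1^\infty\psi\,dr/r<\infty$. With $\varepsilon=D(q-1)/2$, define
\[
\tilde\psi(r)=\int_1^\infty\frac{\psi(s)}{(r/s)^\varepsilon+(s/r)^\varepsilon}\,\frac{ds}s,\qquad w(r)=r^D\tilde\psi(r)^{1-p}.
\]
The function $\tilde\psi$ is smooth, $|r\tilde\psi'|\le\varepsilon\tilde\psi$, and $\int_1^\infty\tilde\psi\,dr/r<\infty$. As $v$ is non-decreasing, the range $r/2\le s\le r$ alone gives $\tilde\psi(r)\ge c\psi(r)$ for $r\ge2$. Hence
\[
w\le Cv\ \text{ on }[2,\infty),\qquad\frac D2\le\frac{rw'}w\le\frac{3D}2 .
\]
Take a model $M_S$ with $S=c_0w'$ on $[1,\infty)$. Then $V(r)\sim c_0w(r)$ as $r\to\infty$, so $V\le v$ for large $r$ if $c_0$ is small. Moreover, $V(r)\asymp rS(r)$ on $(0,\infty)$. Lemma \ref{model} gives $\|p_t(o,\cdot)\|_q^q\le CV(\sqrt t)^{1-q}$ for $t\ge1$. The integral in \eqref{heat} is therefore at most
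\[
C\int_1^\infty r^{2\alpha q-1}w(r)^{1-q}\,dr=C\int_1^\infty\tilde\psi(r)\,\frac{dr}r<\infty .
\]
By Theorem \ref{equiv}, $M_S$ is not $(\alpha,p)$-parabolic.
\end{proof}

\begin{remark}
In particular, the bound $V(r)\le Cr^{2\alpha p}(\log r)^\beta$ forces $(\alpha,p)$-parabolicity exactly when $\beta\le p-1$. Applying Theorems \ref{main} and \ref{equiv} to the pair $(\alpha/2,2)$, we also obtain
\[
\int^\infty\frac{r^{2\alpha-1}}{V(r)}\,dr=\infty\quad\Longrightarrow\quad\int_1^\infty t^{\alpha-1}p_t(o,o)\,dt=\infty
\]
for every $\alpha>0$. For $\alpha=1$ this is the classical parabolicity test, and for $\alpha<1$ it is a recurrence criterion of Cheng (see the introduction of \cite{Cheng}). For $\alpha=2$ it shows that $\int^\infty r^3dr/V(r)=\infty$ implies biparabolicity.
\end{remark}

For $\alpha=1$ we can replace $L^q$ by an Orlicz class. We set $F(\infty)=\infty$.

\begin{theorem}\label{orlicz}
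Let $\Phi$ and $F=1/\Theta$ be as in Section \ref{s4}, let $v$ and $n$ be as in Theorem \ref{main}, and put $\gamma(r)=\int_r^\infty t\,dt/v(t)$. The following assertions are equivalent.
\begin{itemize}
\item[i)] Every complete $n$-manifold with $V(r)\le v(r)$ for all large $r$ is $\Phi$-Liouville.
\item[ii)] $\displaystyle\int^\infty F(c\gamma(r))\,r\,dr=\infty$ for every $c>0$.
\end{itemize}
\end{theorem}

\begin{proof}
ii) $\Rightarrow$ i): We may assume that $M$ is non-parabolic. For $f\in\D$ and $K=\supp f$, \eqref{capvol} gives $\Ca(K_r)^{-1}\ge\gamma(4r)/4$ for large $r$. By \eqref{PhiCap}, $\int\Phi(Gf)\,d\mu=\infty$.

i) $\Rightarrow$ ii): Suppose that the integral converges for some $c$. Then $\gamma<\infty$, so $v(r)\to\infty$. For $r\ge4$ define
\[
k(r)=\int_{r/2}^\infty\frac{dt}{v(t)},\qquad y(r)=\frac2r\int_{r/2}^\infty F\big(c\gamma(t/2)\big)\,dt,\qquad z=F^{-1}(y).
\]
The function $k$ is decreasing, $k(r)\ge r/(2v(r))$, and $\int_r^\infty k\le2\gamma(r/2)$. The function $ry(r)$ is decreasing, so $y'\le-y/r$. By Fubini's theorem, $\int_4^\infty ry\,dr<\infty$. Also $y(r)\ge F(c\gamma(r/2))$. Hence $z$ is $C^1$, decreases to $0$, and satisfies $z(r)\ge c\gamma(r/2)$. By \eqref{F},
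\[
\frac{\Phi(z)}{|z'|}=\frac{y^2}{|y'|}\le ry .
\]
Choose a model $M_S$ with $\frac18\le S\,(|z'|+k)\le\frac14$ on $[4,\infty)$. Then
\[
V(r)\le V(4)+\frac r{4k(r)}\le V(4)+\frac{v(r)}2\le v(r)
\]
for large $r$. Furthermore, $g(r)\le8z(r)+16\gamma(r/2)\le C_0z(r)$ for $r\ge4$. The function $u=\min\{g/C_0,1\}$ is positive, superharmonic and non-constant, and
\[
\int_{M_S\setminus B_4}\Phi(u)\,d\mu\le\int_4^\infty\frac{\Phi(z)}{4|z'|}\,dr<\infty .
\]
So $M_S$ is not $\Phi$-Liouville.
\end{proof}

\begin{remark}
For $\Phi(t)=t^q$, condition ii) is \eqref{conj} with $v$ in place of $V$. If $\Phi(t)=t(\log1/t)^{-a}$ near $0$, with $a>-1$, then $\Theta(t)\asymp(\log1/t)^{1+a}$ near $0$. Since $\gamma(r)\ge r^2/v(2r)$, condition ii) then follows from
\[
\int^\infty\frac{r\,dr}{(\log(2+v(r)))^{1+a}}=\infty .
\]
The case $a=0$ is Grigor'yan's test for the $L^1$-Liouville property.
\end{remark}

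Finally, we show that the constant in \eqref{best} cannot be increased, for any $p$ and in any dimension.

\begin{example}\label{ex}
For $D>2p$, take a model with $V(1)\le1$ and $S(r)=r^{D-1}$ for $r\ge1$. Let $K=B_1$ and $\beta=(D-2)(q-1)>2$. The uniform probability measure on $\partial K$ has potential $g(\max\{r,1\})$, where $g(r)=r^{2-D}/(D-2)$ for $r\ge1$. By \eqref{dual} and a direct computation,
\[
C_p(K)^{1-q}\le(D-2)^{-q}\Big(1+\frac1{\beta-2}\Big),\qquad
\int_0^\infty\frac{r\,dr}{\Ca(K_r)^{q-1}}=\frac{(D-2)^{1-q}}{(\beta-1)(\beta-2)} .
\]
As $D\downarrow2p$ we have $\beta\downarrow2$, and the ratio of the two right hand sides tends to $1/(2p-2)=(q-1)/2$.
\end{example}

\appendix
\section{}\label{app}

We prove here the four lemmas used in Section \ref{s5}. The manifold is complete. The first lemma is a simple variant of the identity between the harmonic and Laplacian capacities in \cite{BMP} and \cite[Thm.~2.10]{GPS}.

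\begin{lemma}\label{cutoff}
Let $E$ be a compact subset of a precompact open set $U$, and let $\varepsilon>0$. There is $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$, $\eta=1$ on $E$ and $\|\Delta\eta\|_1\le C(\Ca(E,U)+\varepsilon)$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Choose a condenser $(E',U')$ with smooth boundaries such that $E\subset E'\subset U'\Subset U$ and $\Ca(E',U')\le\Ca(E,U)+\varepsilon$. Let $e$ be its capacitary potential. Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac13]$ and $\chi=1$ on $[\frac23,\infty)$. Since $e$ is harmonic where $0<e<1$, the function $\eta=\chi(e)$ is smooth and $\Delta\eta=\chi''(e)|\nabla e|^2$.
\end{proof}

The second lemma is a local estimate of Gaffney type.

\begin{lemma}\label{gaffney}
Let $1<s<\infty$ and $N,\ell,t>0$. Let $E\subset M$ be measurable, and let $\Omega$ be an open set containing $\{d(\cdot,E)<\ell\}$. Let $w\ge0$ solve the heat equation in $\Omega\times(0,t]$. Assume that $\|w(\tau)\|_{L^s(\Omega)}$ is at most $A$ and tends to $0$ as $\tau\to0$. Then
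\[
\|w(t)\|_{L^s(E)}\le C_{s,N}\,(t/\ell^2)^NA .
\]
\end{lemma}

\begin{proof}
We may assume that $t\le\ell^2$ and, by exhaustion, that $E$ is bounded. Then $\zeta=(1-2d(\cdot,E)/\ell)_+$ has compact support in $\Omega$. For a Lipschitz function $\xi$ compactly supported in $\Omega$, integration by parts and Young's inequality give
\[
\frac d{d\tau}\int(w+\varepsilon)^s\xi^2d\mu\le\frac s{s-1}\int(w+\varepsilon)^s|\nabla\xi|^2d\mu .
\]
Take $\xi=\zeta^k$, integrate in time and let $\varepsilon\to0$. With $y_k=\int_\Omega w^s\zeta^{2k}d\mu$ and $y_0=\int_\Omega w^sd\mu\le A^s$, we obtain
\[
y_k(\tau)\le\frac{4sk^2}{(s-1)\ell^2}\int_0^\tau y_{k-1}(\tau')\,d\tau' .
\]
By induction, $y_k(t)\le C_{s,k}(t/\ell^2)^kA^s$. Choose $k\ge Ns$.
\end{proof}

The iteration in the next proof is an $L^q$ version of the one that Grigor'yan \cite{G97}, following Ushakov, used to derive Gaussian bounds from on-diagonal bounds.

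\begin{lemma}\label{tail}
Let $f\in\D$ be supported in a compact set $K$. For $N>0$ and $0<t\le r^2$,
\[
\|P_tf\|_{L^q(M\setminus K_{r/2})}\le C_{q,N}\sum_{k\ge1}\Big(\frac{2^{-k}t}{r^2}\Big)^N\|P_{2^{-k}t}f\|_q .
\]
\end{lemma}

\begin{proof}
For $k\ge0$ put $\tau_k=2^{-k}t$, $r_k=\frac r4(1+2^{-k/4})$ and $y_k=\|P_{\tau_k}f\|_{L^q(M\setminus K_{r_k})}$. For $k\ge1$ write
\[
P_{\tau_{k-1}}f=P_{\tau_k}\big(\one_{M\setminus K_{r_k}}P_{\tau_k}f\big)+P_{\tau_k}\big(\one_{K_{r_k}}P_{\tau_k}f\big).
\]
The first term has $L^q$ norm at most $y_k$. To the second we apply Lemma \ref{gaffney}, with exponent $2N$ and
\[
\Omega=M\setminus K_{r_k},\qquad E=M\setminus K_{r_{k-1}},\qquad\ell=r_{k-1}-r_k=cr2^{-k/4}.
\]
Since $(\tau_k/\ell^2)^2\le C\tau_k/r^2$, we get
\[
y_{k-1}\le y_k+C(\tau_k/r^2)^N\|P_{\tau_k}f\|_q .
\]
Sum over $k\ge1$, and note that $y_k\le\|P_{\tau_k}f-f\|_q\to0$.
\end{proof}

The last lemma follows from Nash's method in the Faber--Krahn form of \cite{G94}.

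\begin{lemma}\label{model}
If a model $M_S$ satisfies $V(r)\asymp rS(r)$ on $(0,\infty)$, then $\|p_t(o,\cdot)\|_q^q\le CV(\sqrt t)^{1-q}$ for all $t\ge1$.
\end{lemma}

\begin{proof}
The radial function $u=p_t(o,\cdot)$ is non-increasing in $r$ (cf.\ \cite{CY}). Indeed, let $h$ solve the Dirichlet heat equation in $B_R$ with a smooth, compactly supported, radially non-increasing initial value. Then $z=S\partial_rh$ solves $\partial_tz=S\partial_r(S^{-1}\partial_rz)$, and $z\le0$ at $t=0$, at $r=0$ and at $r=R$. So $z\le0$ by the maximum principle, and we pass to the limit. Since $\|u\|_1\le1$, it follows that $u\le1/V(r)$ outside $B_r$.

The hypothesis implies that $V$ is doubling. It also shows that the mean exit time from $B_r$ is at most $\int_0^r(V/S)\le Cr^2$, so the first Dirichlet eigenvalue of $B_r$ is at least $c/r^2$. Apply this to $(u-s)_+$ with $s=1/V(r)$, and use $u^2\le(u-s)_+^2+2su$. For $I(t)=\|u\|_2^2=p_{2t}(o,o)$ we obtain $I\le-Cr^2I'+2/V(r)$, and hence
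\[
I(t)\le\frac2{V(r)}+e^{-ct/r^2}I(t/2).
\]
Take $r=\delta\sqrt t$ with $\delta$ small. By doubling, $Y(t)=V(\sqrt t)I(t)$ satisfies $Y(t)\le C_\delta+\frac12Y(t/2)$, so $Y$ is bounded on $[\frac12,\infty)$. Finally,
\[
\|u\|_q^q\le\|u\|_\infty^{q-1}=I(t/2)^{q-1}\le CV(\sqrt t)^{1-q}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function spaces and potential theory}, Grundlehren Math. Wiss. 314, Springer, 1996.

\bibitem{BMP} H. Brezis, M. Marcus and A.~C. Ponce, \emph{Nonlinear elliptic equations with measures revisited}, Ann. of Math. Stud. 163, Princeton Univ. Press, 2007, 55--109.

\bibitem{CY} J. Cheeger and S.-T. Yau, \emph{A lower bound for the heat kernel}, Comm. Pure Appl. Math. \textbf{34} (1981), 465--480.

\bibitem{Cheng} H. Cheng, \emph{Volume criteria for nonexistence of positive fractional Lane--Emden supersolutions}, arXiv:2611.39714.

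\bibitem{CG} T. Coulhon and A. Grigor'yan, \emph{On-diagonal lower bounds for heat kernels and Markov chains}, Duke Math. J. \textbf{89} (1997), 133--199.

\bibitem{Cowling} M.~G. Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. \textbf{117} (1983), 267--283.

\bibitem{FG} S. Faraji and A. Grigor'yan, \emph{On biparabolicity of Riemannian manifolds}, Rev. Mat. Iberoam. \textbf{35} (2019), 2025--2034.

\bibitem{G94} A. Grigor'yan, \emph{Heat kernel upper bounds on a complete non-compact manifold}, Rev. Mat. Iberoam. \textbf{10} (1994), 395--452.

\bibitem{G97} A. Grigor'yan, \emph{Gaussian upper bounds for the heat kernel on arbitrary manifolds}, J. Differential Geom. \textbf{45} (1997), 33--52.

\bibitem{G99} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.

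\bibitem{GPS} A. Grigor'yan, L.~F. Pessoa and A.~G. Setti, \emph{$L^p$-parabolicity of Riemannian manifolds}, arXiv:2610.27302.

\bibitem{GHHS} Q. Gu, L. Hao, X. Huang and Y. Sun, \emph{Flow decomposition, Green testing, and Lane--Emden inequalities on weighted graphs}, arXiv:2604.24932.

\bibitem{HW} L.~I. Hedberg and T.~H. Wolff, \emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier \textbf{33} (1983), no.~4, 161--187.

\bibitem{Meda} S. Meda, \emph{On the Littlewood--Paley--Stein $g$-function}, Trans. Amer. Math. Soc. \textbf{347} (1995), 2201--2212.

\bibitem{QS} Y. Qin and Y. Sun, \emph{Integral volume criteria for semilinear and quasilinear Liouville theorems on complete manifolds}, arXiv:2610.22803.

\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, London Math. Soc. Lecture Note Ser. 289, Cambridge Univ. Press, 2002.

\bibitem{Stein} E.~M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Ann. of Math. Stud. 63, Princeton Univ. Press, 1970.

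\bibitem{Sturm} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces I. Recurrence, conservativeness and $L^p$-Liouville properties}, J. Reine Angew. Math. \textbf{456} (1994), 173--196.

\end{thebibliography}

\end{document}
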